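\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp bounds for the multiplicities of singular rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational curve on a K3 surface enters the Yau--Zaslow count with a multiplicity, the product over its branches of the Euler characteristics of their compactified Jacobians. We determine how large these numbers can be. For a plane branch of multiplicity $m$ and delta invariant $\delta$, we prove that the Euler characteristic is at most the rational Catalan number $\Cat(m,n)$ with $n=1+2\delta/(m-1)$. Equality holds exactly for branches with one characteristic exponent. As applications, we show that the ordinary Catalan numbers give the sharp bound in terms of $\delta$ alone, and that the maximum over all reduced singularities is $\big((2+o(1))\rho/(e\log^2\rho)\big)^{\rho}$ with $\rho=\sqrt{2\delta}$. The same argument gives a sharp bound for elliptic affine Springer fibers in the affine flag variety of type $A$.
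\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{Multiplicities of rational curves}
Let $C$ be a \emph{branch}, that is, an irreducible germ of a complex plane curve. Let $\eps(C)$ be the Euler characteristic of its local compactified Jacobian. For a reduced germ, let $\eps(C)$ be the product of these numbers over its branches.

Beauville \cite{Be} showed that these are the local weights of rational curves in the Yau--Zaslow formula \cite{YZ}. Fantechi--G\"ottsche--van Straten \cite{FGS} identified $\eps(C)$ with the multiplicity of the $\delta$-constant stratum in a versal deformation of $C$. In particular it is positive. It is also the genus-zero BPS number of the singularity \cite{Sh}.

For coprime $m,n$, the branch $y^m=x^n$ has $\eps=\Cat(m,n)$ \cite{Be,FGS}, where for real $a,b>0$ we set
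$$
\Cat(a,b):=\frac{\Gamma(a+b)}{\Gamma(a+1)\Gamma(b+1)}.
$$
Piontkowski \cite{Pi} computed several families with two characteristic exponents, and Gorsky--Mazin--Oblomkov \cite{GMO} computed the generic branch with a given first exponent. For arbitrary branches, $\eps$ is a coefficient of the HOMFLY polynomial of the link, by Maulik's proof \cite{Ma} of the Oblomkov--Shende conjecture \cite{OS}. Kivinen--Tsai \cite{KT} expressed it as an iterated sum over Dyck paths.

\subsubsection{Affine Springer fibers}
The compactified Jacobian of a branch is an affine Springer fiber \cite{KL} in the affine Grassmannian of type $A$. It is attached to a matrix $\gamma$ over $\bC[[x]]$ with spectral curve $C$. The same matrix has a fiber $\Fl_\gamma$ in the affine flag variety. Lusztig--Smelt \cite{LS} found $\chi(\Fl_\gamma)=n^{m-1}$ for the spectral curve $y^m=x^n$. The formula of \cite{KT} applies to these fibers as well.

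\subsubsection{The extremal problem}
The formulas above compute $\eps$ for any given singularity. They leave open how large it can be when $\delta$ is fixed. This is the relevant question in curve counting, where one knows the arithmetic genus of the curves but not their singularities.

Some related estimates are known. De Cataldo--Hausel--Migliorini \cite{CHM} bound the Betti numbers of compactified Jacobians of curves with singularities of type $A$. Yun \cite{Yun} bounds orbital integrals for $\mathrm{GL}_m$, and hence point counts over finite fields, in terms of $\delta$. Inequalities between point counts do not pass to Euler characteristics. We know of no earlier sharp bound for $\eps$, proved or conjectured, that covers all singularities.

\subsection{Main result: the rational Catalan bound}

\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:intro1}
Let $C$ be a branch of multiplicity $m\ge2$, with delta invariant $\delta$ and first characteristic exponent $\beta_1$. Define $n\in\bQ$ by $(m-1)(n-1)=2\delta$. Then
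$$
\Cat(m,\beta_1)\le\eps(C)\le\Cat(m,n)=\frac{(n+1)(n+2)\cdots(n+m-1)}{m!}.
$$
Both inequalities are equalities if $C$ has one characteristic exponent, and both are strict otherwise.
\end{theorem}

\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:intro2}
Let $m\ge2$, and let $\gamma\in\mathfrak{gl}_m(\bC[[x]])$ be topologically nilpotent with irreducible characteristic polynomial. Let $d$ be the valuation of its discriminant. Then
$$
\chi(\Fl_\gamma)\le\Big(\frac{d}{m-1}\Big)^{m-1}.
$$
Equality holds if and only if all differences of distinct eigenvalues of $\gamma$ have the same valuation.
\end{theorem}

We prove both theorems by adding one characteristic exponent at a time. Each intermediate stage carries a sequence of numbers, one for every winding number, and consecutive sequences are related by an exponential formula. We show that exchanging a new exponent for a suitable increase in the slope of a single exponent can only increase the terms of the sequence. The comparison is Jensen's inequality for P\'olya's urn.

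\subsection{Application to the extremal problem}
For $\xi\ge1$, let $\Cat(\xi):=\Cat(\xi,\xi+1)$. At integers these are the Catalan numbers.

\begin{theorem}[See Theorems \ref{thm:catalan} and \ref{thm:reducible}]\label{thm:intro3}
\leavevmode
\begin{enumerate}
\item Let $C$ be a singular branch with $\delta=\xi(\xi-1)/2$, where $\xi>1$ is real. Then
$$
\eps(C)\le\Cat(\xi)\le4^{\sqrt{2\delta}}.
$$
The first inequality is an equality exactly when $C$ is topologically equivalent to $y^m=x^{m+1}$ for some $m$.
\item Let $\eps_{\max}(\delta)$ be the maximum of $\eps$ over reduced germs with delta invariant at most $\delta$, and let $\rho=\sqrt{2\delta}$. As $\delta\to\infty$,
$$
\log\eps_{\max}(\delta)=\rho\big(\log\rho-2\log\log\rho+\log2-1+o(1)\big).
$$
\end{enumerate}
\end{theorem}

Thus reducible singularities can have much larger multiplicities than branches with the same delta invariant. The rate in (2) is attained by about $\rho/\log\rho$ transverse branches, each of multiplicity about $\log\rho$.

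\subsection{Outline of the paper}
Section \ref{sec:branches} fixes notation and defines the intermediate sequences. Section \ref{sec:compute} relates them to Euler characteristics. Section \ref{sec:ineq} contains the proofs of Theorems \ref{thm:intro1} and \ref{thm:intro2}. Section \ref{sec:app} deduces Theorem \ref{thm:intro3} and a consequence for K3 surfaces. Section \ref{sec:ex} works out some cables of the trefoil.

\section{Plane branches}\label{sec:branches}
In this section, we collect the numerical data of a branch. A reference for the standard facts is \cite{Wa}.

\subsection{Characteristic exponents}
Let $C$ have a primitive parametrization $x=t^m$, $y=\sum_{j\ge1}c_jt^j$ with $m\ge2$. If the line $x=0$ is transverse to $C$, then $m$ is the multiplicity. We do not assume transversality until Section \ref{sec:app}.

Set $e_0=m$ and $\beta_0=0$. The \emph{characteristic exponents} $\beta_1<\dots<\beta_g$ are defined by
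$$
\beta_i=\min\{j: c_j\ne0,\ e_{i-1}\nmid j\},\qquad e_i=\gcd(e_{i-1},\beta_i),\qquad e_g=1.
$$
The \emph{Newton pairs} are the coprime pairs
$$
p_i=e_{i-1}/e_i\ge2,\qquad q_i=(\beta_i-\beta_{i-1})/e_i\ge1.
$$
We write $m_i=p_1\cdots p_i=m/e_i$, so $m_0=1$ and $m_g=m$.

Let $d$ be the valuation of the discriminant of $C$ over the $x$-axis. Then
\begin{equation}\label{eq:disc}
d=2\delta+m-1=\sum_{i=1}^g(e_{i-1}-e_i)\beta_i=\sum_{i=1}^g(e_{i-1}-1)(\beta_i-\beta_{i-1}).
\end{equation}
We set $n:=d/(m-1)$. Then $(m-1)(n-1)=2\delta$, and $n$ is a weighted mean of the characteristic exponents.

\subsection{Compactified Jacobians and affine Springer fibers}
Let $R\subset\bC[[t]]$ be the completed local ring of $C$. The local compactified Jacobian $J(C)$ parametrizes the nonzero finitely generated $R$-submodules $F\subset\bC((t))$ of index $0$ relative to $R$. By definition, $\eps(C)=\chi(J(C))$.

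Every such $F$ lies in $\bC[[t]]$, and $t^{2\delta}\bC[[t]]\subset R$. So for $l\ge2\delta$, the map $F\mapsto t^lF$ is a bijective morphism onto the punctual Hilbert scheme $C_0^{[l]}$ of ideals of colength $l$. Hence
\begin{equation}\label{eq:stable}
\chi(C_0^{[l]})=\eps(C)\qquad\text{for }l\ge2\delta.
\end{equation}

Let $\gamma$ be multiplication by $y$ on $\bC((t))\cong\bC((x))^m$. Every matrix in Theorem \ref{thm:intro2} is conjugate over $\bC((x))$ to one of this form. The variety $\Fl_\gamma$ parametrizes chains of $R$-modules
$$
F_0\supset F_1\supset\dots\supset F_m=xF_0
$$
with $F_0\in J(C)$ and one-dimensional successive quotients. The differences of distinct eigenvalues of $\gamma$ have valuations $\beta_1/m,\dots,\beta_g/m$.

\subsection{The intermediate sequences}
From now on, $H(t)$ is one of the two series $(1-t)^{-1}$ and $e^t$. For an integer $l\ge1$ and real $\nu>0$, set
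$$
T_H(l,\nu):=\frac1\nu[t^l]H(t)^\nu=
\begin{cases}
\Cat(l,\nu)&\text{if }H=(1-t)^{-1},\\
\nu^{l-1}/l!&\text{if }H=e^t.
\end{cases}
$$
In both cases $T_H(l,\nu)$ is positive and nondecreasing in $\nu$.

\begin{definition}
Set $b^{(0)}_k:=[t^k]\log H(t)$ for $k\ge1$. For $1\le i\le g$, set
\begin{equation}\label{eq:rec}
b^{(i)}_k:=\frac1{kq_i}[z^{kp_i}]\exp\Big(kq_i\sum_{j\ge1}b^{(i-1)}_jz^j\Big).
\end{equation}
We write $b_H(C):=b_1^{(g)}$.
\end{definition}

The first step gives
\begin{equation}\label{eq:first}
b_k^{(1)}=T_H(kp_1,kq_1).
\end{equation}
It follows that $b_k^{(i)}>0$ for all $i,k\ge1$.

\section{Computation of the Euler characteristics}\label{sec:compute}
In this section, we express $\eps(C)$ and $\chi(\Fl_\gamma)$ in terms of $b_H(C)$. Both expressions follow from the formula of Kivinen--Tsai \cite{KT}. For the first we include a short derivation from Maulik's theorem, so that Theorems \ref{thm:intro1} and \ref{thm:intro3} do not depend on \cite{KT}.

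\subsection{Results on the HOMFLY polynomial}
Write $\{k\}=s^k-s^{-k}$. Let $\langle L\rangle$ be the HOMFLY polynomial of a framed link $L$, with the following conventions. The skein relation is $\langle L_+\rangle-\langle L_-\rangle=\{1\}\langle L_0\rangle$. A positive curl contributes $v^{-1}$, a trivial circle contributes $(v^{-1}-v)/\{1\}$, and $\langle\emptyset\rangle=1$.

Closed braids span a subalgebra of the skein of the annulus, which is identified with the ring of symmetric functions \cite{MM}. Let $P_k$ and $Q_\lambda$ denote the power sums and Schur functions. Let $K*f$ be the satellite of a framed knot $K$ with pattern $f$. We use the following results.

\begin{enumerate}
\item[(S1)] \cite{LM} If $L$ has components $L_1,\dots,L_r$, then $\{1\}^r\langle L\rangle$ is regular at $s=1$. Its value there is the product of the values of $\{1\}\langle L_i\rangle$.

\item[(S2)] \cite{Mo,MM} The element $\frac{\{k\}}{\{1\}}P_k$ is a sum of $k$ closed braids, each with one component. For the zero-framed unknot $U$, we have $\langle U*P_k\rangle=(v^{-k}-v^k)/\{k\}$.

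\item[(S3)] \cite{RJ,MM} Let $K'$ be the cable of $K$ that runs $p$ times along the framing longitude and $q$ times along the meridian. Frame $K'$ by the torus on which it lies. Then
$$
\langle K'*P_k\rangle=\langle K*\tau^{q/p}P_{kp}\rangle .
$$
Here $\tau Q_\lambda=v^{-|\lambda|}s^{2c(\lambda)}Q_\lambda$, and $c(\lambda)$ is the sum of the contents of $\lambda$.

\item[(S4)] \cite{EN} Let $K_0=U$, and let $K_i$ be the $(p_i,q_i)$-cable of $K_{i-1}$ in the sense of (S3). Then $K_g$ is the link of $C$.

\item[(S5)] \cite{Ma,OS} The coefficient of the lowest power of $v$ in $\langle K_g\rangle$ is
$$
\pm s^{1-2\delta}\sum_{l\ge0}\chi(C_0^{[l]})s^{2l}.
$$
\end{enumerate}

\subsection{The compactified Jacobian}

\begin{proposition}\label{prop:eps}
For $H=(1-t)^{-1}$, we have $\eps(C)=b_H(C)$.
\end{proposition}

\begin{proof}
By (S1) and (S2), the limit
$$
D_k(K):=\lim_{s\to1}\{1\}\langle K*P_k\rangle\in\bQ[v^{\pm1}]
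$$
exists for every framed knot $K$, and
\begin{equation}\label{eq:factor}
\lim_{s\to1}\{1\}^r\langle K*P_{j_1}\cdots P_{j_r}\rangle=D_{j_1}(K)\cdots D_{j_r}(K).
\end{equation}

Let $K'$ be as in (S3), and put $M=kp$ and $N=kq$. We have
$$
P_M=\sum_{a+b=M-1}(-1)^bQ_{(a+1,1^b)},
$$
and the hook $(a+1,1^b)$ has content sum $M(a-b)/2$. Therefore
$$
\tau^{q/p}P_M=v^{-N}\sum_{a+b=M-1}(-1)^bs^{N(a-b)}Q_{(a+1,1^b)}
=\frac{v^{-N}}{\{N\}}[z^M]\exp\Big(\sum_{j\ge1}\frac{\{Nj\}}{j}P_jz^j\Big).
$$
For the second equality, write the exponential as $\sum_aQ_{(a)}(s^Nz)^a\cdot\sum_bQ_{(1^b)}(-s^{-N}z)^b$ and apply the Pieri rule. Since $\{Nj\}/\{1\}\to Nj$, equation \eqref{eq:factor} gives
$$
D_k(K')=\frac{v^{-N}}{N}[z^M]\exp\Big(N\sum_{j\ge1}D_j(K)z^j\Big).
$$

Now $D_k(U)=v^{-k}(1-v^{2k})/k$ and $b_k^{(0)}=1/k$. Induction on $i$ and \eqref{eq:rec} give
$$
D_k(K_i)=v^{-k\ell_i}\big(b_k^{(i)}+O(v)\big),\qquad\text{where }\ell_0=1,\quad \ell_i=p_i\ell_{i-1}+q_i.
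$$
So the lowest nonzero coefficient of $D_1(K_g)$ is $b_H(C)$. By (S5) and \eqref{eq:stable}, this coefficient is also $\pm\eps(C)$, because $\eps(C)\neq0$. Both numbers are positive, so they are equal.
\end{proof}

\subsection{The affine flag variety}
Let $h_k$ be the complete symmetric functions. For coprime $p,q$, let $\varphi_{p,q}$ be the ring endomorphism of the symmetric functions given by $\varphi_{p,q}(h_k)=\sum_\pi h_\pi$. Here $\pi$ runs over the Dyck paths in a rectangle of height $kp$ and width $kq$. The term $h_\pi$ is the product of the $h_a$ over the lengths $a$ of the vertical runs of $\pi$.

Kivinen--Tsai compute the weight polynomials of affine Springer fibers in type $A$. At the value $1$ of the weight variable, their formula reads as follows in our conventions.

\begin{theorem}[\cite{KT}]
With respect to the Hall inner product,
$$
\chi(\Fl_\gamma)=\big(\varphi_{p_1,q_1}\circ\dots\circ\varphi_{p_g,q_g}(h_1),\ h_1^m\big).
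$$
\end{theorem}

The symmetric function version \cite{AB} of Bizley's formula \cite{Bi} states that
$$
\varphi_{p,q}\Big(\frac{P_k}{k}\Big)=\frac1{kq}[z^{kp}]\exp\Big(kq\sum_{j\ge1}\frac{P_j}{j}z^j\Big).
$$
Let $\mathrm{ex}$ be the ring homomorphism with $\mathrm{ex}(P_1)=1$ and $\mathrm{ex}(P_j)=0$ for $j>1$. It sends a symmetric function $f$ of degree $m$ to $(f,h_1^m)/m!$. For $H=e^t$, comparison with \eqref{eq:rec} shows that $\mathrm{ex}\circ\varphi_{p_1,q_1}\circ\dots\circ\varphi_{p_i,q_i}$ sends $P_k/k$ to $b_k^{(i)}$. Hence
\begin{equation}\label{eq:flag}
\chi(\Fl_\gamma)=m!\,b_H(C)\qquad\text{for }H=e^t.
\end{equation}

\section{The inequalities}\label{sec:ineq}
In this section, we prove the following statement. By Proposition \ref{prop:eps} and \eqref{eq:flag}, it contains Theorems \ref{thm:intro1} and \ref{thm:intro2}.

\begin{theorem}\label{thm:main}
For both choices of $H$, we have
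$$
T_H(m,\beta_1)\le b_H(C)\le T_H(m,n).
$$
Both inequalities are equalities if $g=1$, and both are strict if $g\ge2$.
\end{theorem}

We obtain the upper bound from a bound at every intermediate stage. For $1\le i\le g$ and a positive multiple $l$ of $m_i$, define the slope
\begin{equation}\label{eq:slope}
\sigma_i(l):=\sum_{j=1}^i\frac{q_j}{m_j}\cdot\frac{l/m_{j-1}-1}{l-1}.
\end{equation}
Each summand is positive, and is nondecreasing in $l$ because $m_{j-1}\ge1$.

\begin{proposition}\label{prop:stage}
Let $1\le i\le g$, $k\ge1$ and $l=km_i$. Then
$$
b_k^{(i)}\le T_H\big(l,\,l\sigma_i(l)\big),
$$
and the inequality is strict for $i\ge2$.
\end{proposition}

\subsection{Sequences of constant slope}
We need two properties of the sequence $T_H(l,l\sigma)$ for a fixed real $\sigma>0$.

\begin{lemma}\label{lem:lagrange}
For $l\ge1$ and real $\nu>0$,
$$
\frac1\nu[z^l]\exp\Big(\nu\sum_{j\ge1}T_H(j,j\sigma)z^j\Big)=T_H(l,l\sigma+\nu).
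$$
\end{lemma}

\begin{proof}
Let $w(z)$ be the power series with $w=zH(w)^\sigma$. Lagrange inversion gives
$$
[z^l]\log H(w)=\frac1l[t^{l-1}]H'H^{l\sigma-1}=T_H(l,l\sigma).
$$
So the exponential in the statement is $H(w)^\nu$. A second application gives
$$
[z^l]H(w)^\nu=\frac\nu l[t^{l-1}]H'H^{l\sigma+\nu-1}=\nu\,T_H(l,l\sigma+\nu).
$$
\end{proof}

\begin{lemma}\label{lem:convex}
The sequence $l\mapsto T_H(l,l\sigma)$ is log-convex.
\end{lemma}

\begin{proof}
Let $\psi=\Gamma'/\Gamma$. For $a>0$,
$$
a\psi'(a+1)=\int_0^\infty e^{-u}\,\frac{u/a}{e^{u/a}-1}\,du .
$$
The function $u/(e^u-1)$ decreases from $1$, so $a\psi'(a+1)$ is increasing and less than $1$. Hence $G(a):=a^2\psi'(a+1)$ satisfies
$$
G(a+b)\ge G(a)+G(b),\qquad G(a)<a.
$$
Regard $l$ as a real variable. Then
$$
l^2\frac{d^2}{dl^2}\log T_H(l,l\sigma)=
\begin{cases}
1+G(l+l\sigma)-G(l)-G(l\sigma)&\text{if }H=(1-t)^{-1},\\
1+l-G(l)&\text{if }H=e^t.
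\end{cases}
$$
Both expressions are positive.
\end{proof}

\subsection{Comparison by P\'olya's urn}
The next lemma compares an exponential built from every $E$-th term of a sequence with one built from the whole sequence.

\begin{lemma}\label{lem:urn}
Let $(a_j)_{j\ge1}$ be a positive log-convex sequence. Let $M,E\ge2$ be integers, let $N>0$, and set $\nu=N(M-1)/(ME-1)$. Then
$$
\frac1N[z^M]\exp\Big(N\sum_{j\ge1}a_{jE}z^j\Big)<\frac1\nu[z^{ME}]\exp\Big(\nu\sum_{j\ge1}a_jz^j\Big).
$$
\end{lemma}

\begin{proof}
Fix $r\ge1$. Start with an urn containing one ball of each of $r$ colors. Repeatedly draw a ball uniformly at random, and return it with one more ball of its color. Let $X^r_l$ be the vector of color counts when the urn holds $l\ge r$ balls. We recall two classical facts.

First, $X^r_l$ is uniformly distributed on the $\binom{l-1}{r-1}$ compositions of $l$ into $r$ positive parts. This follows by induction on $l$. Indeed, the transition probabilities into a composition $(l_1,\dots,l_r)$ of $l>r$ sum to $\sum_i(l_i-1)/(l-1)=(l-r)/(l-1)$, which does not depend on the composition.

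Second, $X^r_l/l$ is a martingale, since $\mathbb E[X^r_{l+1}\mid X^r_l]=X^r_l+X^r_l/l$. In particular,
$$
\mathbb E[X^r_{ME}\mid X^r_M]=E\,X^r_M\qquad\text{for }r\le M.
$$

Extend $j\mapsto\log a_j$ piecewise linearly to a convex function $\alpha$ on $[1,\infty)$. Then $f(u_1,\dots,u_r):=\exp\sum_i\alpha(u_i)$ is convex. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\mathbb E[f(EX^r_M)]\le\mathbb E[f(X^r_{ME})]\qquad\text{for }r\le M.
\end{equation}

Expanding the exponentials, we find that the two sides of the lemma are
$$
\sum_{r=1}^{M}\frac{N^{r-1}}{r!}\binom{M-1}{r-1}\mathbb E[f(EX^r_M)]
\quad\text{and}\quad
\sum_{r=1}^{ME}\frac{\nu^{r-1}}{r!}\binom{ME-1}{r-1}\mathbb E[f(X^r_{ME})].
$$
For $r\le M$ we have
$$
\binom{M-1}{r-1}\Big/\binom{ME-1}{r-1}=\prod_{i=1}^{r-1}\frac{M-i}{ME-i}\le\Big(\frac{\nu}{N}\Big)^{r-1}.
$$
Together with \eqref{eq:jensen}, this bounds each term of the first sum by the corresponding term of the second. The terms with $M<r\le ME$ are positive, so the inequality is strict.
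\end{proof}

\subsection{Bounds at the intermediate stages}

\begin{proof}[Proof of Proposition \ref{prop:stage}]
For $i=1$ we have $\sigma_1(l)=q_1/p_1$, and equality holds by \eqref{eq:first}.

Assume the statement for some $i<g$. Fix $k$ and set
$$
E=m_i,\qquad M=kp_{i+1},\qquad N=kq_{i+1},\qquad l=ME=km_{i+1}.
$$
Let $\sigma=\sigma_i(l)$ and $a_j=T_H(j,j\sigma)$. For $1\le j\le M$ we have $\sigma_i(jE)\le\sigma$. Since $T_H$ is nondecreasing in its second argument, the induction hypothesis gives
$$
0<b_j^{(i)}\le a_{jE}\qquad\text{for }1\le j\le M.
$$
Only these values of $j$ affect $b_k^{(i+1)}$. By \eqref{eq:rec} and Lemmas \ref{lem:convex}, \ref{lem:urn} and \ref{lem:lagrange},
$$
b_k^{(i+1)}\le\frac1N[z^M]\exp\Big(N\sum_ja_{jE}z^j\Big)<\frac1\nu[z^l]\exp\Big(\nu\sum_ja_jz^j\Big)=T_H(l,l\sigma+\nu),
$$
where
$$
\nu=N\,\frac{M-1}{l-1}=l\cdot\frac{q_{i+1}}{m_{i+1}}\cdot\frac{l/m_i-1}{l-1}.
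$$
By \eqref{eq:slope}, $l\sigma+\nu=l\sigma_{i+1}(l)$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $mq_j/m_j=\beta_j-\beta_{j-1}$ and $m/m_{j-1}=e_{j-1}$. Thus \eqref{eq:disc} and \eqref{eq:slope} give $m\sigma_g(m)=n$. The upper bound is the case $i=g$, $k=1$ of Proposition \ref{prop:stage}.

For the lower bound, keep only the linear term of the exponential in \eqref{eq:rec}. For $i\ge2$ this gives $b_k^{(i)}>b_{kp_i}^{(i-1)}$. If $g\ge2$, it follows that
$$
b_1^{(g)}>b^{(1)}_{e_1}=T_H(m,\beta_1).
$$
If $g=1$, then $n=\beta_1$, and all three quantities agree by \eqref{eq:first}.
\end{proof}

\section{Application to the extremal problem}\label{sec:app}
In this section, we optimize the bound of Theorem \ref{thm:intro1}. From now on $m$ is the multiplicity of a branch. Then $\delta\ge m(m-1)/2$, or equivalently $n\ge m+1$.

\subsection{Branches}

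\begin{theorem}\label{thm:catalan}
Let $C$ be a singular branch, and define $\xi>1$ by $\xi(\xi-1)=2\delta$. Then $\eps(C)\le\Cat(\xi)\le4^{\sqrt{2\delta}}$. We have $\eps(C)=\Cat(\xi)$ if and only if $C$ is topologically equivalent to $y^m=x^{m+1}$.
\end{theorem}

\begin{proof}
Put $a=\sqrt{2\delta}\,e^{-\theta}$ and $b=\sqrt{2\delta}\,e^{\theta}$ with $\theta>0$. The series expansion of $\psi$ gives
\begin{align*}
\frac{d}{d\theta}\log\Cat(a+1,b+1)
&=b\big(\psi(a+b+2)-\psi(b+2)\big)-a\big(\psi(a+b+2)-\psi(a+2)\big)\\
&=\sum_{i\ge2}\frac{ab}{a+b+i}\Big(\frac1{b+i}-\frac1{a+i}\Big)<0.
\end{align*}
So along the curve $ab=2\delta$, the value $\Cat(a+1,b+1)$ strictly decreases as $b-a>0$ increases. Both $(m-1,n-1)$ and $(\xi-1,\xi)$ lie on this curve, and $n-m\ge1$. Hence $\Cat(m,n)\le\Cat(\xi)$, with equality exactly when $n=m+1$. Theorem \ref{thm:intro1} now gives the first inequality and its equality case.

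Finally, the function
$$
4^{-\xi}\Cat(\xi)=\frac{\Gamma(\xi+\frac12)}{\sqrt\pi\,\Gamma(\xi+2)}
$$
is decreasing and equals $\frac14$ at $\xi=1$. Thus $\Cat(\xi)\le4^{\xi-1}\le4^{\sqrt{2\delta}}$.
\end{proof}

\subsection{Reduced singularities}

\begin{theorem}\label{thm:reducible}
With $\rho=\sqrt{2\delta}$, we have
$$
\log\eps_{\max}(\delta)=\rho\big(\log\rho-2\log\log\rho+\log2-1+o(1)\big)\qquad\text{as }\delta\to\infty.
$$
\end{theorem}

\begin{proof}
Set
$$
L=\log\rho,\qquad W=2\rho/L,\qquad A=\log W-\log L-1=L-2\log L+\log2-1.
$$
We must show that $\log\eps_{\max}(\delta)=\rho(A+o(1))$. All error terms below are uniform in the germ.

\emph{Upper bound.} Let $C$ be a reduced germ with delta invariant at most $\delta$. Removing a smooth branch preserves $\eps$ and does not increase the delta invariant. So we may assume that all branches are singular.

For a branch $B$ with invariants $m_B,n_B$, put $u_B=n_B-m_B-1\ge0$. Let $S=\sum_Bm_B$. Distinct branches $B,B'$ have intersection number at least $m_Bm_{B'}$. Therefore
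\begin{equation}\label{eq:budget}
\rho^2\ge\sum_B(m_B-1)(n_B-1)+S^2-\sum_Bm_B^2=S^2-S+\sum_B(m_B-1)u_B.
\end{equation}
In particular, $S\le\rho+1$.

Fix one branch and drop the subscript. Theorem \ref{thm:intro1} and the inequality of arithmetic and geometric means give $\eps(B)\le(n+m/2)^{m-1}/m!$. We have $n+m/2\le u+2m$ and $m^{m-1}/m!\le e^{m-1}$. Hence
$$
\log\eps(B)\le(m-1)\big(1+\log(2+u/m)\big).
$$
Let $m'=\min(m,L^3)$. Apply $1+\log a\le a/b+\log b$ with $a=2+u/m'$ and $b=W/m'$. Since $m'/W=o(1)$, this gives
\begin{equation}\label{eq:onebranch}
\log\eps(B)\le\frac{(m-1)u}{W}+m\Big(\Big(1-\frac1m\Big)\log\frac W{m'}+o(1)\Big).
\end{equation}

We claim that $(1-1/m)\log(W/m')\le A+o(1)$. Let $\kappa=\log(W/L^3)=(1+o(1))L$. If $m\ge L^3$, the left side is at most $\kappa$, and $\kappa\le A$ for large $\rho$. If $m<L^3$, the left side is at most
$$
\log W-\log m-\kappa/m\le\log W-1-\log\kappa=A+o(1).
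$$
This proves the claim.

Now sum \eqref{eq:onebranch} over the branches, use \eqref{eq:budget}, and maximize the resulting quadratic in $S$. Since $S/W=O(L)$,
$$
\log\eps(C)\le\frac{\rho^2-S^2}{W}+SA+o(\rho)\le\frac{\rho^2}W+\frac{WA^2}4+o(\rho)=\rho A+\rho\,\frac{(L-A)^2}{2L}+o(\rho).
$$
As $L-A=O(\log L)$, the right side is $\rho(A+o(1))$.

\emph{Lower bound.} Take $m=\lfloor L\rfloor$ and an integer $n\equiv1\pmod m$ with $n=W+O(L)$. Let $S$ be the largest multiple of $m$ with $S+n/2\le\rho$. Then $S=\rho(1-1/L)+O(L)$.

Let $C$ be a union of $S/m$ copies of $y^m=x^n$ with distinct tangent lines. Twice its delta invariant is
$$
\frac Sm(m-1)(n-1)+S(S-m)\le(S+n/2)^2\le\rho^2.
$$
We have $\Cat(m,n)\ge n^{m-1}/m!$ and $(\log n)/m\to1$. Stirling's formula gives
$$
\frac1m\log\Cat(m,n)\ge\log W-\log L+o(1)=A+1+o(1).
$$
Hence $\log\eps(C)\ge S(A+1+o(1))=\rho(A+o(1))$.
\end{proof}

\subsection{Rational curves on K3 surfaces}
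The Yau--Zaslow formula counts curves with multiplicity. Our bound turns it into a statement about distinct curves.

\begin{corollary}
For all sufficiently large $h$, the following holds. Let $X$ be a complex projective K3 surface whose Picard group is generated by an ample divisor $D$ with $D^2=2h-2$. Then $|D|$ contains either at least $e^{\sqrt h/100}$ distinct rational curves, or a rational curve with at least $42$ singular branches.
\end{corollary}

\begin{proof}
All curves in $|D|$ are integral. By \cite{Be}, the multiplicities of the rational ones sum to
$$
[z^h]\prod_{j\ge1}(1-z^j)^{-24}=e^{(4\pi+o(1))\sqrt h}.
$$
Suppose that a rational curve in $|D|$ has $k\le41$ singular branches, with delta invariants $\delta_1,\dots,\delta_k$. Then $\sum\delta_i\le h$. By Theorem \ref{thm:catalan} and the Cauchy--Schwarz inequality, its multiplicity is at most $4^{\sqrt{82h}}$. It remains to note that $4\pi-\sqrt{82}\log4>0.012$.
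\end{proof}

\section{Example: cables of the trefoil}\label{sec:ex}
In this section, we compare the bounds with exact values when the first Newton pair is $(2,3)$. For $H=(1-t)^{-1}$, equation \eqref{eq:first} gives
$$
b_1^{(1)}=2,\qquad b_2^{(1)}=21,\qquad b_3^{(1)}=\tfrac{1001}{3},\qquad b_4^{(1)}=\tfrac{12597}{2}.
$$

\subsection{Two characteristic exponents}
Let $x=t^4$ and $y=t^6+t^{6+q}$, with $q\ge1$ odd. The second Newton pair is $(2,q)$, and $n=6+q/3$. The recursion gives $\eps(C)=21+2q$, in agreement with \cite{Pi}. Theorem \ref{thm:intro1} reads
$$
21<21+2q<21+\frac{191}{72}q+\frac{q^2}{9}+\frac{q^3}{648}.
$$
For $H=e^t$ we have $b_1^{(1)}=\frac32$ and $b_2^{(1)}=9$. Theorem \ref{thm:intro2} reads
$$
\chi(\Fl_\gamma)=216+27q<(6+q/3)^3.
$$

\subsection{Three characteristic exponents}
Let $x=t^8$ and $y=t^{12}+t^{14}+t^{15}$. The Newton pairs are $(2,3)$, $(2,1)$ and $(2,1)$. Here $\delta=42$ and $n=13$. The recursion gives $b_1^{(2)}=23$ and $b_2^{(2)}=\frac{16495}{2}$, so
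$$
\eps(C)=\frac{16495}{2}+\frac{23^2}{2}=8512.
$$
The branch $y^8=x^{13}$ has the same multiplicity and delta invariant. It attains the upper bound $\Cat(8,13)=9690$.

\begin{thebibliography}{99}

\bibitem{AB} J.-C. Aval and F. Bergeron, \emph{Interlaced rectangular parking functions}, arXiv:1503.03991.

\bibitem{Be} A. Beauville, \emph{Counting rational curves on K3 surfaces}, Duke Math. J. 97 (1999).

\bibitem{Bi} M. T. L. Bizley, \emph{Derivation of a new formula for the number of minimal lattice paths from $(0,0)$ to $(km,kn)$}, J. Inst. Actuaries 80 (1954).

\bibitem{CHM} M. A. de Cataldo, T. Hausel and L. Migliorini, \emph{Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$}, Ann. of Math. 175 (2012).

\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, 1985.

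\bibitem{FGS} B. Fantechi, L. G\"ottsche and D. van Straten, \emph{Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. 8 (1999).

\bibitem{GMO} E. Gorsky, M. Mazin and A. Oblomkov, \emph{Generic curves and non-coprime Catalans}, arXiv:2210.12569.

\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988).

\bibitem{KT} O. Kivinen and C.-C. Tsai, \emph{Shalika germs for tamely ramified elements in $GL_n$}, arXiv:2209.02509.

\bibitem{LM} W. B. R. Lickorish and K. C. Millett, \emph{A polynomial invariant of oriented links}, Topology 26 (1987).

\bibitem{LS} G. Lusztig and J. M. Smelt, \emph{Fixed point varieties on the space of lattices}, Bull. London Math. Soc. 23 (1991).

\bibitem{Ma} D. Maulik, \emph{Stable pairs and the HOMFLY polynomial}, Invent. Math. 204 (2016).

\bibitem{Mo} H. R. Morton, \emph{Power sums and Homfly skein theory}, Geom. Topol. Monogr. 4 (2002).

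\bibitem{MM} H. R. Morton and P. M. G. Manch\'on, \emph{Geometrical relations and plethysms in the Homfly skein of the annulus}, J. London Math. Soc. 78 (2008).

\bibitem{OS} A. Oblomkov and V. Shende, \emph{The Hilbert scheme of a plane curve singularity and the HOMFLY polynomial of its link}, Duke Math. J. 161 (2012).

\bibitem{Pi} J. Piontkowski, \emph{Topology of the compactified Jacobians of singular curves}, Math. Z. 255 (2007).

\bibitem{RJ} M. Rosso and V. Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications 2 (1993).

\bibitem{Sh} V. Shende, \emph{Hilbert schemes of points on a locally planar curve and the Severi strata of its versal deformation}, Compos. Math. 148 (2012).

\bibitem{Wa} C. T. C. Wall, \emph{Singular points of plane curves}, Cambridge University Press, 2004.

\bibitem{YZ} S.-T. Yau and E. Zaslow, \emph{BPS states, string duality, and nodal curves on K3}, Nuclear Phys. B 471 (1996).

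\bibitem{Yun} Z. Yun, \emph{Orbital integrals and Dedekind zeta functions}, in The Legacy of Srinivasa Ramanujan, Ramanujan Math. Soc. Lect. Notes Ser. 20, 2013.

\end{thebibliography}
\end{document}
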